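\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Curve classes on rationally connected varieties\\ and on elliptic Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We work over $\CC$. To a smooth projective variety $X$ of dimension $n$ one attaches the groups
$$Z^{2n-2}(X)=\frac{{\rm Hdg}^{2n-2}(X,\ZZ)}{\langle\hbox{classes of curves}\rangle},\qquad
Z^{2n-2}_{rat}(X)=\frac{{\rm Hdg}^{2n-2}(X,\ZZ)}{\langle\hbox{classes of rational curves}\rangle}.$$
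The numerator is the group of integral Hodge classes. When $H^2(X,\OO_X)=0$, it is the whole of $H_2(X,\ZZ)$. Both quotients are birational invariants. The vanishing of the first is the integral Hodge conjecture for $1$-cycles, which is false in general by Koll\'ar's examples \cite{trento}.

Voisin proved in \cite{voisinremarks} that $Z^{2n-2}(X)=0$ for rationally connected $X$, assuming the Tate conjecture for divisors on surfaces over finite fields. Tian and Zong \cite{tianzong} showed that the two groups agree for such $X$. The assumption has recently been removed.

\begin{theo}\label{theoHW}
1) (Hu-Wu \cite{HW}, Tian-Xu \cite{TX}) If $X$ is rationally connected, then $Z^{2n-2}(X)=Z^{2n-2}_{rat}(X)=0$.

2) (Hu-Wu \cite[Theorem 1.2]{HW}) A surjective morphism $X\to X'$ of smooth projective varieties of dimensions $n,\,n'$, with rationally connected general fiber, induces an isomorphism $Z^{2n-2}(X)\cong Z^{2n'-2}(X')$.
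\end{theo}

Thus $Z^{2n-2}(X)$ depends only on the maximal rationally connected quotient of $X$, and 1) is the case where this quotient is a point. To go further one has to treat varieties which are not uniruled, beginning with those whose canonical bundle is trivial. By a {\it Calabi-Yau manifold} we mean a simply connected smooth projective variety $X$ of dimension $n\geq3$ with $K_X\cong\OO_X$ and $H^0(X,\Omega^p_X)=0$ for $0<p<n$.

\begin{theo}\label{theoCY3} (Voisin \cite{voisinuniruled}) The group $Z^4(X)$ vanishes for Calabi-Yau threefolds.
\end{theo}

Totaro \cite{totaro} extended this to threefolds of Kodaira dimension $0$ with $h^0(K_X)=1$, and Mongardi and Ottem \cite{MO} treated two series of hyper-K\"ahler manifolds. Theorem \ref{theoCY3} rests on the fact that an ample surface in a Calabi-Yau threefold has as many parameters as holomorphic $2$-forms. Complete intersection surfaces of high degree no longer have enough parameters when $n\geq4$.

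Call a Calabi-Yau manifold {\it elliptic} if it has a morphism onto a normal projective variety whose general fiber is a curve of genus one. We require neither a section, nor flatness, nor a smooth base. In this note we extend the conclusion of Theorem \ref{theoHW}, 1) to elliptic Calabi-Yau manifolds of any dimension. The natural base of the fibration is not complete, so we first need a version of that theorem for open varieties.

\begin{prop}\label{propopen} Let $U$ be a smooth quasi-projective variety containing a very free rational curve. Then the image of $\pi_2(U)\to H_2(U,\ZZ)$ is generated by classes of very free rational curves in $U$.
\end{prop}

Curves are always complete in this note. We call a Zariski open set {\it big} if its complement has codimension $\geq2$. Passing to a big open set of a smooth variety changes neither $\pi_1$ nor $H_2$.

\begin{prop}\label{propbase} Let $X$ be an elliptic Calabi-Yau manifold. There is a flat projective morphism $f:Y\to U$ of smooth quasi-projective varieties, whose general fiber is a curve of genus one, such that $X$ and $Y$ have isomorphic big open sets and $U$ contains a very free rational curve.
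\end{prop}

The elliptic surfaces lying over very free curves of $U$ have $p_g+n-3$ parameters, and they will play the role of the ample surfaces above. Our main result is the following.

\begin{theo}\label{theomain} 1) Let $X$ be an elliptic Calabi-Yau manifold of dimension $n$. Then $H_2(X,\ZZ)$, including its torsion, is generated by classes of rational curves. In other words, $Z^{2n-2}(X)=Z^{2n-2}_{rat}(X)=0$.

2) The group $Z^{2n-2}(X)$ vanishes for every smooth projective variety $X$ whose maximal rationally connected quotient is birational to a product of $r\geq0$ elliptic Calabi-Yau manifolds.
\end{theo}

The rationally connected case is the case $r=0$ of 2). To my knowledge the vanishing of $Z^{2n-2}(X)$ in 1) is new for $n\geq4$, and that of $Z^{2n-2}_{rat}(X)$ is new even for threefolds. The existence of rational curves on elliptic Calabi-Yau manifolds is proved in \cite{DFM}. Part 1) uses two recent results on very free curves, stated below as Theorems \ref{theopoint} and \ref{theoXu}. Theorem \ref{theoHW} is only needed for part 2).

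\section{Curve classes on open varieties}

A morphism $\phi:\PP^1\to U$ to a smooth quasi-projective variety is very free if $\phi^*T_U$ is ample. We use the following standard facts (cf. \cite[II.3, II.7, IV.3]{kollarbook}), which do not require $U$ to be complete.

(a) A general deformation of a very free curve lies in any given big open set.

(b) A tree of very free curves can be smoothed to a very free curve. If sufficiently many very free curves are attached to an arbitrary rational curve, some subcomb can be smoothed to a very free curve. In the same way, attaching very free curves of the fibers to a section of a smooth morphism $T\to\PP^1$ produces sections with ample normal bundle.

(c) If the pairs of points joined by a rational curve are not contained in a countable union of proper subvarieties of $U\times U$, then $U$ contains a very free curve.

(d) If $U$ contains a very free curve, then $\pi_1(U)$ is finite. Indeed, there is a dominant morphism $\PP^1\times V\to U$ contracting $0\times V$, with $V$ smooth and connected. The image of $\pi_1(\PP^1\times V)$ is both trivial and of finite index.

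\begin{theo}\label{theopoint} (\cite[Theorem 1.1]{open}) If a smooth quasi-projective variety contains a very free curve, it contains one through each of its points.
\end{theo}

Let $T\to Z$ be a smooth morphism of smooth quasi-projective varieties with connected general fiber. The case where $Z$ is a point is allowed. A {\it family} will be a connected component $M$ of the scheme of very free morphisms from $\PP^1$ to the fibers. We write $[M]\in H_2(T,\ZZ)$ for the class of its members. The evaluation maps $ev_0:M\to T$ and $(ev_0,ev_\infty):M\to T\times_ZT$ are smooth. We say that $M$ is {\it good} if the general fiber of $ev_0$ is irreducible. The following lemma is of a familiar kind (compare \cite[\S3]{TX}).

\begin{lemm}\label{lemgood} Given families $M_1,\ldots,M_r$ and an integer $N\geq2$, there is a good family $M$ with $[M]=\sum a_i[M_i]$, $a_i\geq N$, such that $ev_0(M)$ contains all the $ev_0(M_i)$ over a dense open set of $Z$.
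\end{lemm}

{\bf Proof.} The maps $M_i\to T$ are topological fiber bundles over a dense Zariski open set $T_1$. For $x\in T_1$, choose $N$ curves in each connected component of each fiber $M_{i,x}$. Attach them by the point $0$ to distinct points of a $\PP^1$ which is contracted to $x$ and carries a further marked point $p$. The resulting stable maps $g$ form a connected set $V_x$. They satisfy $H^1(g^*T_{T/Z}(-p-p'))=0$ for any smooth point $p'$ on a tooth. Hence they can be smoothed to very free curves keeping $g(p)$ and $g(p')$ fixed, and they lie in the locus where the stack of $1$-pointed stable maps is smooth over $T$.

Transport along a path from $x$ to $x'$ in $T_1$ takes $V_x$ to $V_{x'}$. So all the $V_x$ lie in one component of this locus. The monodromy acts transitively on the components of its general fiber over $T$, and fixes the one containing $V_x$. This fiber is therefore irreducible, and the smoothings define a good family $M$.

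Finally, let $y\in ev_0(M_i)$ lie in a connected fiber which meets $T_1$. Some member of $M_i$ joins $y$ to a point of $T_1$. Using it as a tooth, we find $y\in ev_0(M)$.
\cqfd

The idea of making a map holomorphic by inserting rational curves appears in the work of Gournay \cite{gournay}. It was developed by Du, Guo and Xie and is used in \cite{HW}, \cite{HW2}. In the version below, the curves are inserted along circles.

\begin{prop}\label{propsection} Let $q:T\to\PP^1$ be a smooth surjective morphism from a quasi-projective variety, whose general fiber is connected and contains a very free curve. For any continuous section $s$, there is an algebraic section $\sigma$ such that $[\sigma]-[s]\in H_2(T,\ZZ)$ is an integral combination of classes of very free curves in the fibers.
\end{prop}

{\bf Proof.} We will use the following consequence of the existence of Stein neighborhoods and of the triviality of vector bundles on open Riemann surfaces (cf. \cite[Chapter 3]{forstneric}).

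\smallskip
$(*)$ Let $v$ be a holomorphic section of a holomorphic submersion $P\to\PP^1$ near a closed disc or annulus $A$. Then over $A$, a neighborhood of $v$ is fiberwise biholomorphic to the product of $A$ and a ball, with $v$ as zero section. If $P'\to P$ is a holomorphic submersion, any holomorphic lift of $v$ to $P'$ extends to such a neighborhood.
\smallskip

By Theorem \ref{theopoint}, noetherianity and Lemma \ref{lemgood}, there are a finite set $\Sigma\subset\PP^1$ and a good family $M$ with $ev_0(M)\supset q^{-1}(\PP^1\setminus\Sigma)$. Let $\Theta\subset T$ be a hypersurface outside which $ev_0$ is a fiber bundle with connected fibers. After a homotopy, $s$ is real analytic, avoids ${\rm Sing}\,\Theta$ and is transverse to $\Theta$, so that $s^{-1}(\Theta)$ is finite. Choose the coordinate $z$ so that $0,\infty\notin\Sigma\cup s^{-1}(\Theta)$.

{\it Step 1. Holomorphic sections over annuli.} Write $s(z)=S(z,\bar z)$, where $S(z,w)$ is holomorphic for $w$ within a small spherical distance $\epsilon$ of $\bar z$, and $q(S(z,w))=z$. For $c\in[0,\infty]$, put $s_c(z)=S(z,c/z)$, with $s_0(z)=S(z,0)$ and $s_\infty(z)=S(z,\infty)$. This is a holomorphic section over a set $\Omega_c$, which is an annulus containing the circle $|z|^2=c$, or a disc if $c=0,\infty$. Its image is not contained in $\Theta$.

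Modifying the function $r^2$ near finitely many points, we get a continuous function $c:[0,\infty]\to[0,\infty]$, fixing $0$ and $\infty$, such that $\Omega_{c(r)}$ contains the circle $|z|=r$, and such that $c$ is locally constant outside a finite union $I\subset(0,\infty)$ of closed intervals containing no $|z|$ with $z\in\Sigma$. The section $s'(z)=s_{c(|z|)}(z)$ is homotopic to $s$.

{\it Step 2. Links.} A {\it link} from a holomorphic section $v$ to a holomorphic section $v'$ over a closed annulus is a holomorphic map $z\mapsto\phi_z\in M$, defined near this annulus, with $\phi_z(0)=v(z)$ and $\phi_z(\infty)=v'(z)$.

Let $r\in I$. The restriction of $s_{c(r)}$ to $|z|=r$ is a loop meeting $\Theta$ finitely many times. It lifts to $M$ near these points, because $ev_0$ is a submersion whose image contains the loop. These lifts can be joined along the remaining arcs, over which $ev_0$ is a fiber bundle with connected fibers. Approximate the lift by a real analytic one and extend it holomorphically. We get a link from $s_{c(r)}$ to some section $\delta$, over a closed annulus $A_r$ around $|z|=r$. By $(*)$ applied to $(ev_0,ev_\infty)$, for all $t$ near $r$ there is a link $\phi^t$ from $s_{c(t)}$ to the same $\delta$ over $A_r$, depending continuously on $t$.

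By compactness, $I$ can be subdivided into intervals $[r',r'']$ such that, for some $r$, the annulus $r'\leq|z|\leq r''$ lies in $A_r$ and $\phi^t$ is defined for $t\in[r',r'']$. Inside this annulus choose two disjoint concentric annuli. Over the inner one use the link $\phi^{r'}$ from $s_{c(r')}$ to $\delta$. Over the outer one use the link $\tau\mapsto\phi^{r''}_z(1/\tau)$ from $\delta$ to $s_{c(r'')}$.

In this way we get radii $\alpha_1<\beta_1<\dots<\alpha_N<\beta_N$, sections $v_0,\ldots,v_N$, and links $\psi^i$ from $v_{i-1}$ to $v_i$ over the closure of $L_i=\{\alpha_i<|z|<\beta_i\}$. The section $v_i$ is holomorphic near $\alpha_i\leq|z|\leq\beta_{i+1}$, where $\alpha_0=0$ and $\beta_{N+1}=\infty$. Choose increasing homeomorphisms $\tau_i:[\alpha_i,\beta_i]\to[0,\infty]$. For $k\geq0$, let $s^{(k)}$ be the continuous section equal to the $v_i$ outside the links and to
$$\psi^i_z\bigl(\tau_i(|z|)(z/|z|)^k\bigr)\quad\hbox{on }L_i.$$
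Its homotopy class does not depend on the $\tau_i$.

The sections $s^{(0)}$ and $s'$ are homotopic. Indeed, over $r'\leq|z|\leq r''$ both have the form $\phi_z^{t(|z|)}(\tau(|z|))$, for a path $(t,\tau)$ from $(r',0)$ to $(r'',0)$ in $[r',r'']\times[0,\infty]$. Moreover $[s^{(k)}]-[s^{(0)}]$ comes from the groups $H_2(\overline{L}_i\times\PP^1,\ZZ)=\ZZ[\PP^1]$, so it is a multiple of $[M]$. It remains to find a holomorphic section homotopic to $s^{(k)}$.

{\it Step 3. Gluing.} By $(*)$, there are fiber coordinates $e_i(z,a)$ around $v_i$, with $a$ in a ball, and holomorphic maps $\Psi_i(z,a,b)\in M$ with
$$\Psi_i(z,0,0)=\psi^i_z,\qquad\Psi_i(z,a,b)(0)=e_{i-1}(z,a),\qquad\Psi_i(z,a,b)(\infty)=e_i(z,b).$$
Choose $\alpha_i<\alpha_i'<\rho_i<\beta_i'<\beta_i$. Let $P_i=\{\beta_i'<|z|<\alpha'_{i+1}\}$, where $P_0$ and $P_N$ are understood to be discs around $0$ and $\infty$. We look for $\sigma$ in the form
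$$\sigma(z)=e_i(z,p_i(z))\ \hbox{ on }P_i,\qquad
\sigma(z)=\Psi_i(z,a_i(z),b_i(z))\bigl((z/\rho_i)^k\bigr)\ \hbox{ on }L_i,$$
where $a_i,b_i,p_i$ are small bounded holomorphic vector valued functions. As $k\to\infty$, the function $(z/\rho_i)^k$ tends uniformly to $0$ on $P_{i-1}\cap L_i$ and to $\infty$ on $L_i\cap P_i$. The matching conditions on these overlaps therefore read
\begin{equation}\label{eqglue}
p_{i-1}-a_i=g^-_{i,k}(z,a_i,b_i),\qquad p_i-b_i=g^+_{i,k}(z,a_i,b_i),
\end{equation}
where the $g^\pm_{i,k}$ are holomorphic and tend uniformly to $0$ for $(a_i,b_i)$ in a fixed ball.

The linear operator on the left of (\ref{eqglue}) has a right inverse which is bounded for the sup norms. Indeed, let $h$ on $L_i\cap P_i$ and $h'$ on $P_i\cap L_{i+1}$ be given, with $h=0$ if $i=0$ and $h'=0$ if $i=N$. Split their Laurent series into nonnegative and negative parts, $h=h_++h_-$ and $h'=h'_++h'_-$, and take
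$$p_i=h_-+h'_+,\qquad b_i=h'_+-h_+,\qquad a_{i+1}=h_--h'_-.$$
By the Cauchy estimates and the contraction principle, (\ref{eqglue}) has a solution for large $k$, which tends to $0$ as $k\to\infty$. The resulting section $\sigma$ is holomorphic, hence algebraic. It is uniformly close to $s^{(k)}$ if $\tau_i(r)$ is chosen close to $(r/\rho_i)^k$ in $\PP^1$, so it is homotopic to $s^{(k)}$.
\cqfd

{\bf Proof of Proposition \ref{propopen}.} Apply Proposition \ref{propsection} to $T=U\times\PP^1$ and project to $U$. Any spherical class is thus the class of a morphism $\PP^1\to U$ plus a combination of classes of very free curves. By Theorem \ref{theopoint} and (b), the first term is such a combination as well.
\cqfd

We also get the following weak form of the Graber-Harris-Starr theorem \cite{GHS} for open fibers.

\begin{coro}\label{coroGHS} Let $q:T\to\PP^1$ be as in Proposition \ref{propsection}. After a finite base change $\PP^1\to\PP^1$, it has a section with ample normal bundle.
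\end{coro}

{\bf Proof.} Outside a finite subset of $\CC^*$, we may assume that $q$ is a fiber bundle with connected fiber $F$. Local sections near the points of this set can be joined along arcs, and then extended to a continuous section over a large disc $|z|\leq R$. Trivializing the bundle over $|z|\geq R$, we get a loop in $F$, which has finite order $k$ by (d). After the base change $z\mapsto z^k$ there is therefore a continuous section. We conclude by Proposition \ref{propsection}, Theorem \ref{theopoint} and (b).
\cqfd

\section{Rational connectedness of the base}

The base of an elliptic Calabi-Yau manifold is rationally connected by \cite{KL}, but we need curves which avoid its singularities. As in \cite{DCS}, we decompose it into a tower of Mori fiber spaces. For the fibers we have the following result.

\begin{theo}\label{theoXu} (Xu \cite{xu}, see also \cite[\S5]{JLR} and \cite[Corollary 6.2]{CT}) The smooth locus of a klt Fano variety contains a very free rational curve.
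\end{theo}

The same is then true for a projective variety $W$ carrying a klt pair $(W,\Delta)$ with $-(K_W+\Delta)$ ample. Indeed, by \cite{BCHM} the anticanonical model $W'$ of a small $\QQ$-factorialization of $W$ exists and is a klt Fano variety. A big open set of $W'$ is isomorphic to an open set of $W$, and (a) applies.

\begin{lemm}\label{lemorbi} Let $\Phi$ be a normal projective variety, $D_1,\ldots,D_r$ reduced $\QQ$-Cartier divisors without common components, and $m_j$ positive integers. Put $\Delta=\sum(1-1/m_j)D_j$. Assume that $(\Phi,\Delta)$ is klt and that $-(K_\Phi+\Delta)$ is ample. Then two general points of any big open set $\Phi^0\subset\Phi_{reg}$ are joined by a morphism $\psi:\PP^1\to\Phi^0$ such that each divisor $\psi^*D_j$ is divisible by $m_j$.
\end{lemm}

{\bf Proof.} Put $G_0=G_1=0$ and $G_{2j}=G_{2j+1}=D_j/m_j$, and consider
$$p:W={\rm Proj}_\Phi\bigoplus_{a\in\mathbb{N}^{2r+2}}\OO_\Phi\Bigl(\Bigl\lfloor\sum a_lG_l\Bigr\rfloor\Bigr)\longrightarrow\Phi,$$
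the grading being given by $\sum a_l$. Locally on $\Phi$, write $eD_j/m_j={\rm div}\,g_j$ for some $e>0$. Let $\Phi'$ be the normalization of $\Phi$ in the field obtained by adjoining the $g_j^{1/e}$, and let $\Gamma$ be the Galois group. In codimension one this cover ramifies only along the $D_j$, with index $m_j$, so $\Phi'$ is klt.

Locally $W=(\Phi'\times\PP^{2r+1})/\Gamma$, where $\Gamma$ acts trivially on the first two coordinates and through the character of $g_j^{-1/e}$ on the coordinates $2j$ and $2j+1$. This action is free in codimension one. It follows that $p$ is equidimensional and that $p^*D_j/m_j$ is an integral Weil divisor. If $H$ is the sum of the coordinate hyperplanes, then $H$ is $p$-ample, $K_W+H\sim_\QQ p^*(K_\Phi+\Delta)$, and $(W,(1-\epsilon)H)$ is klt. For small $\epsilon>0$, the divisor $-(K_W+(1-\epsilon)H)$ is ample. So $W_{reg}\cap p^{-1}(\Phi^0)$ contains very free curves, and their projections have the required properties.
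\cqfd

From now on $X$ is an elliptic Calabi-Yau manifold of dimension $n$.

\begin{lemm}\label{lempsef} Let $\mathcal{L}$ be a line bundle on $X$ with a nonzero map $\mathcal{L}\to\Omega^p_X$, where $0<p<n$. Then $\mathcal{L}^{-1}$ is pseudoeffective and is not numerically trivial.
\end{lemm}

{\bf Proof.} Dualizing gives a nonzero map $\Omega_X^{n-p}\to\mathcal{L}^{-1}$. Since $K_X$ is pseudoeffective, every torsion free quotient of a tensor power of $\Omega_X$ has pseudoeffective determinant \cite{CP}. This gives the first assertion. If $\mathcal{L}$ were numerically trivial, it would be trivial because $\pi_1(X)=1$, and $X$ would carry a nonzero $p$-form.
\cqfd

Let $g:X\dashrightarrow Z$ be a dominant rational map with irreducible general fiber to a normal $\QQ$-factorial projective variety. We say that $g$ is {\it tame} if there is a klt pair $(Z,\Delta)$ with $K_Z+\Delta\sim_\QQ0$ such that:

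(i) the images of the prime divisors of $X$ which do not dominate $Z$ are exactly the prime divisors of $Z$;

(ii) if such a divisor $E$ has image $D$ and has multiplicity $t_E$ in $g^*D$, the coefficient of $D$ in $\Delta$ is at least $1-1/t_E$.

The identity of $X$ is tame.

\begin{lemm}\label{lemtame} Let $X\dashrightarrow Z$ be tame, let $Z\dashrightarrow Z'$ be a birational contraction, and let $Z'\to Z_1$ be a surjective morphism with connected fibers of normal projective varieties. Then $X\dashrightarrow Z_1$ is tame after replacing $Z_1$ by a birational model.
\end{lemm}

{\bf Proof.} The image $(Z',\Delta')$ of $(Z,\Delta)$ has the same discrepancies, since $K_Z+\Delta\sim_\QQ0$. Ambro \cite[Theorem 0.2 and \S4]{ambro} constructs a klt pair $(Z_1,\Delta_1)$ with $K_{Z_1}+\Delta_1\sim_\QQ0$. By construction, its crepant pull-back to a model of $Z_1$, which may be chosen as high as we wish, is the sum of the discriminant of $(Z',\Delta')$ and an effective divisor.

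Let $E\subset X$ be a prime divisor not dominating $Z_1$. Then ${\rm ord}_E$ restricts to $t_E\,{\rm ord}_D$ on $\CC(Z)$, and ${\rm ord}_D$ restricts to $t'\,{\rm ord}_{D_1}$ on $\CC(Z_1)$, for a divisor $D_1$ over $Z_1$. The log discrepancy of $D$ is at most $1/t_E$. The discriminant being defined by log canonical thresholds, the log discrepancy of $D_1$ is at most $1/(t_Et')\leq1$. Every divisor of $Z_1$ is among the $D_1$, and only finitely many $D_1$ are exceptional over $Z_1$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\QQ$-factorial model extracting exactly these. With the crepant boundary, it satisfies (i) and (ii).
\cqfd

{\bf Proof of Proposition \ref{propbase}.} By Lemma \ref{lemtame}, the elliptic fibration gives a tame map $X\dashrightarrow B$. Over each codimension one point of $B$, take the minimal regular model of the generic fiber. These models spread out to a flat projective morphism $f:Y\to U$, with $Y$ smooth and $U$ a big open set of $B_{reg}$.

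The volume form $\omega$ of $X$ is regular on $Y$. Its divisor there is vertical. By minimality and Zariski's lemma, the part of this divisor lying over a prime divisor $D\subset U$ is a rational multiple of $f^*D$. By (i), any prime divisor $E$ of $X$ has a center on $Y$. As $Y$ is smooth and ${\rm ord}_E\,\omega=0$, this center is a divisor along which $\omega$ does not vanish. Every $D$ is dominated by some $E$, so $\omega$ has no zero on $Y$. For the same reason every prime divisor of $Y$ is a divisor of $X$. Hence $X$ and $Y$ have isomorphic big open sets.

Now consider the tame maps $g:X\dashrightarrow Z$ which factor through a map $q:U\dashrightarrow Z$ whose general fiber, taken in the domain of $q$, is a point or contains a very free curve. The map to $B$ is one of them. Choose one with $p=\dim Z$ minimal. We have to show that $p=0$, so suppose $p>0$.

For a prime divisor $D\subset Z$, let $m_D$ be the smallest multiplicity in $q^*D$ of a divisor of $U$ dominating $D$. Then $m_D\leq t_E$ for every $E\subset X$ with image $D$. Put $\Delta^o=\sum(1-1/m_D)D$. Since $\Delta^o\leq\Delta$, the pair $(Z,\Delta^o)$ is klt. Pulling back $p$-forms gives a nonzero map $\mathcal{L}\to\Omega^p_X$, where
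$$\mathcal{L}=g^*K_Z+\sum(t_E-1)E\ \geq\ g^*(K_Z+\Delta^o).$$
By Lemma \ref{lempsef}, $\mathcal{L}$ is not pseudoeffective, so neither is $K_Z+\Delta^o$. By \cite{BCHM}, there is a birational contraction $Z\dashrightarrow Z'$ to a Mori fiber space $Z'\to Z_1$ for this pair. Its general fiber $\Phi$, with the boundary induced by $\Delta^o$, satisfies the assumptions of Lemma \ref{lemorbi}.

Above each point $z$ of a suitable big open set of $Z$, there is a point of $U$ at which $q$ has the local analytic form
$$(u_1,\ldots,u_{n-1})\mapsto(u_1^m,u_2,\ldots,u_p).$$
Here $m=1$, unless $z$ lies on a component $D$ of $\Delta^o$. In that case $m=m_D$ and $D$ is defined by the first coordinate. A big open set of $Z'$ is isomorphic to an open set of $Z$. So Lemma \ref{lemorbi} provides, through two general points $z,z'\in\Phi$, a curve $\psi:\PP^1\to Z$ which lifts to $U$ locally near every point of $\PP^1$.

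Resolve the singularities of the component of $\PP^1\times_ZU$ dominating $\PP^1$, and let $T$ be the open set where the projection to $\PP^1$ is smooth. The local lifts show that $T\to\PP^1$ is surjective, so Corollary \ref{coroGHS} applies. The deformations of the resulting section join a general point of $q^{-1}(z)$ to a general point of $q^{-1}(z')$ by a rational curve lying over $\Phi$. By (c), the general fiber of $U\dashrightarrow Z_1$ contains a very free curve. In view of Lemma \ref{lemtame}, this contradicts the minimality of $p$.
\cqfd

\section{Noether-Lefschetz loci of elliptic surfaces}

Let $S\to\PP^1$ be a genus one fibration on a smooth projective surface, such that $K_S$ is the pull-back of $\OO(d-2)$ with $d\geq1$. It is relatively minimal. By the canonical bundle formula, it has no multiple fiber and $\chi(\OO_S)=d$. Consequently $S$ is simply connected and the class $F$ of a fiber is primitive (cf. \cite[Chapters I, II]{FM}). We identify $H^{2,0}(S)$ with $H^0(\PP^1,\OO(d-2))$.

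Consider a smooth projective family of such fibrations $S_t\to\PP^1$, parameterized by a smooth variety $M$. Let $j(x,t)$, $x\in\PP^1$, be the $j$-invariant. We assume that $j$ is either constant, or nonconstant in $x$. For general $t$, let $N_t\subset T_{M,t}$ be the space of vectors $\xi$ such that $\partial_\xi j=0$ and such that the points of $\PP^1$ with singular fiber are stationary in the direction $\xi$.

\begin{prop}\label{propNL} Assume that ${\rm codim}\,N_t\geq d+2$ for general $t$. Then for general $t$, the group $H_2(S_t,\ZZ)$ is generated by the classes of rational curves lying on the nearby surfaces $S_{t'}$.
\end{prop}

The role of the critical points of $j$ in the derivative of the period map is known from \cite{CD} and \cite{SB}. See \cite{park} for a density statement in the full moduli space of Jacobian elliptic surfaces, and \cite{greer} for the Noether-Lefschetz theory of elliptic surfaces lying over lines.

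\medskip

{\bf Proof.} Write $S=S_t$, and let $\overline\nabla$ be the infinitesimal variation of Hodge structure. We first construct a linear form $\Lambda$ on $H^{1,1}(S)$ such that, for $\eta\in H^{2,0}(S)$,
\begin{equation}\label{eqnondeg}
\Lambda(\overline\nabla_\xi\eta)=0\ \hbox{ for all }\xi\in T_{M,t}\quad\Longrightarrow\quad\eta=0.
\end{equation}
We are free to shrink $M$ and to replace it by an \'etale cover.

{\it Case 1. The function $j$ is not constant.} Mark the critical points of $j(\cdot,t)$ and the points with singular fiber. We may assume that they form disjoint sections $p(t)$, along which the type of the fiber and the local degree of $j$ are constant. Put $J_p(t)=j(p(t),t)$, and say that $p$ is {\it moving} if $J_p$ is not constant. For such $p$ we may assume $J_p\neq0,1728,\infty$, so the fiber over $p$ is smooth or of type $I_0^*$. We claim that there is a linear form $\Lambda_p$ with
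\begin{equation}\label{eqrankone}
\Lambda_p(\overline\nabla_\xi\eta)=dJ_p(\xi)\,\eta(p).
\end{equation}

Suppose first that the fiber $E$ over $p$ is smooth. Then $p$ is a critical point of $j$, so the sequence
$$0\to N_{E/S}^*\to\Omega_{S|E}\to\Omega_E\to0$$
splits, and $H^1(E,N^*_{E/S})$ is a line in $H^1(E,\Omega_{S|E})$. The class $\overline\nabla_\xi\eta$ is the contraction of $\eta$ with the Kodaira-Spencer class of $\xi$. The restriction of the latter to $E$ is the image of the Kodaira-Spencer class in $H^1(E,T_E)$ of the family of fibers over $p(t)$, which is $dJ_p(\xi)$ times a fixed generator. Contraction with $\eta$ is $\eta(p)$ times a fixed isomorphism $T_E\cong N^*_{E/S}$. This proves (\ref{eqrankone}).

If the fiber is of type $I_0^*$, make a quadratic base change ramified at $p(t)$ and take the relatively minimal models $S'_t$. The fiber of $S'$ over $p$ is smooth, and lies over a critical point of the new $j$-function. Near this fiber, $S$ is the minimal resolution of the quotient of $S'$ by an involution with isolated fixed points, so a local generator of $K_S$ pulls back to a local generator of $K_{S'}$. We apply the previous computation to $S'$, and compose with the morphism of variations of Hodge structure $H^2(S_t)\to H^2(S'_t)$. The claim follows.

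Suppose now that $dJ_p(\xi)=0$ for all moving $p$, hence for all marked $p$. Near a marked point, and in a local coordinate on the $j$-line, we have $j-J_p(t)=u(x,t)(x-p(t))^e$ with $u$ invertible. Thus the vector field $(\partial_\xi j/\partial_xj)\,\partial_x$ is regular on $\PP^1$, with value $-dp(\xi)$ at $p$. If it vanishes, then $\xi\in N_t$. Since $h^0(T_{\PP^1})=3$, the forms $dJ_p$ span a space of dimension at least $d-1$. Choose $d-1$ moving points for which they are independent, and let $\Lambda$ be the sum of the corresponding $\Lambda_p$. A section of $\OO(d-2)$ vanishing at these points is zero, so (\ref{eqnondeg}) holds.

{\it Case 2. The function $j$ is constant.} Let $x_1,\ldots,x_r\neq\infty$ be the points with singular fiber, and let $12a_i$ be the Euler numbers of these fibers. Then $0<a_i<1$ and $\sum a_i=d$. Put
$$R=\prod(x-x_i),\qquad y=\prod(x-x_i)^{a_i},$$
and let $C$ be the smooth projective curve with function field $\CC(x,y)$. The Weierstrass coefficients of the Jacobian surface $J$ of $S$ are constant multiples of $y^4$ and $y^6$. So there are dominant rational maps $S\dashrightarrow J$ and $C\times E\dashrightarrow J$, for a fixed elliptic curve $E$ with holomorphic form $dw$. They induce a morphism of variations of Hodge structure $H^2(S)\to H^2(C\times E)$, which maps $H^{2,0}(S)$ isomorphically onto the space of forms
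$$\eta_P=P(x)\,y^{-1}dx\wedge dw,\qquad\deg P\leq d-2.$$

For $\deg Q\leq r-d-2$, the form $\omega_Q=Qy\,dx/R$ is holomorphic on $C$. Let $\Lambda$ be induced by the cup-product with $\omega_Q\wedge d\bar w$, and put $\xi_i=dx_i(\xi)$. The Gauss-Manin derivative of $P\,dx/y$ is represented by the form of the second kind $\sum_ia_i\xi_i(x-x_i)^{-1}P\,dx/y$. Above $x_i$, it has a primitive of the form $y^{-1}(-\xi_iP(x_i)+O(x-x_i))$. The residue formula for the cup-product on $C$ gives, up to a nonzero constant,
$$\Lambda(\overline\nabla_\xi\eta_P)=\sum_i\xi_i\,\frac{P(x_i)Q(x_i)}{R'(x_i)}.$$

The pairing $\sum\xi_iA(x_i)/R'(x_i)$ between $\CC^r$ and the polynomials $A$ of degree $<r$ is perfect. By assumption the vectors $(\xi_i)$ span a space of dimension at least $d+2$. So $r\geq d+2$, and the orthogonal of this space has dimension at most $r-d-2$. We can thus choose $r-d-2$ points of $\CC$ at which no nonzero element of the orthogonal vanishes simultaneously. If $Q$ is the polynomial with these roots, then $PQ$ lies in the orthogonal only for $P=0$. This proves (\ref{eqnondeg}).

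{\it End of the proof.} By duality, (\ref{eqnondeg}) gives a class $\lambda\in H^{1,1}(S)$ such that $\overline\nabla\lambda:T_{M,t}\to H^{0,2}(S)$ is surjective. This condition is Zariski open, so we may take $\lambda$ real. Subtracting a multiple of the polarization, we may also assume $\lambda\cdot F=0$. By Green's argument (cf. \cite[5.3.4]{voisinbook}, \cite{voisinuniruled}), the real classes which are of type $(1,1)$ on some nearby $S_{t'}$ contain an open cone $\mathcal{C}$ around $\lambda$. Choose an integral class $\mu\in\mathcal{C}$ with $\mu\cdot F=0$.

Let $\alpha$ be an integral class with $\alpha\cdot F=1$. For all large $k$, the class $\alpha+k\mu$ lies in $\mathcal{C}$, so it is the class of a divisor on some $S_{t'}$. This divisor has degree one on the generic fiber. It is therefore linearly equivalent to a section plus a combination of components of singular fibers, and all these curves are rational. Taking two consecutive values of $k$, we see that $\mu$, and hence $\alpha$, lie in the subgroup generated by rational curves. Since $F$ is primitive, such classes $\alpha$ exist and generate $H^2(S,\ZZ)\cong H_2(S,\ZZ)$.
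\cqfd

\section{Curve classes on elliptic Calabi-Yau manifolds}

Let $f:Y\to U$ be as in Proposition \ref{propbase}. Then $K_Y$ is trivial, and $Y$ and $U$ are simply connected. By Proposition \ref{propopen}, $H_2(U,\ZZ)$ is generated by very free curves. Replacing $U$ by a big open set, we may assume that the discriminant locus $\mathcal{D}$ is a smooth divisor, that $j:U\to\PP^1$ is a morphism, and that
$$G={\rm Ker}\,\bigl(dj:T_U(-\log\mathcal{D})\to j^*T_{\PP^1}\bigr)$$
is a subbundle. To apply Proposition \ref{propNL}, we need to know that $G$ is negative on suitable curves.

\begin{lemm}\label{lemlift} The map $f^*G\to f^*T_U$ lifts to $T_Y$.
\end{lemm}

{\bf Proof.} Fix a line bundle $H$ on $Y$ of degree $\nu>0$ on the fibers. Locally on $U\setminus\mathcal{D}$, choose a holomorphic section $o$ with $\nu o\sim H$ on the fibers. It identifies the fibers with $\CC/(\ZZ+\ZZ\tau(u))$, with coordinate $w$. A local section $\xi$ of $G$ annihilates $\tau$, so it has a unique lift $\tilde\xi$ annihilating $w$. This lift is tangent to all torsion sections, and it is the only holomorphic lift tangent to any one of them. In particular it does not depend on the choices. It suffices to show that $\tilde\xi$ is regular above a general point of each component of $\mathcal{D}$.

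The fiber over such a point is not multiple, by the canonical bundle formula and the triviality of $K_Y$. So there is a local section $o'$, which makes the smooth locus of $f$ a family of groups. The class of $H-\nu o'$ defines a section $h$ of this family, and some multiple $eh$ lies in the neutral components. On these, multiplication by $e\nu$ is \'etale and surjective, so locally $eh=e\nu h'$. Replacing $o'$ by $h'$, we may assume that $o'$ differs from $o$ by a torsion section outside $\mathcal{D}$.

Let $y^2=x^3+Ax+B$ be the minimal Weierstrass equation defined by $o'$, and let $\delta$ be its discriminant. Since $\xi$ is tangent to $\mathcal{D}$, we have $\xi(\delta)=12c\delta$ with $c$ holomorphic. Since $\xi(j)=0$, it follows that $\xi(A)=4cA$ and $\xi(B)=6cB$. Hence $\xi+2cx\partial_x+3cy\partial_y$ defines a vector field on the Weierstrass model, tangent to $o'$. Near our general point, $Y$ is obtained from this model by repeatedly blowing up the singular locus, so the vector field lifts to $Y$. It is equal to $\tilde\xi$ by the uniqueness above.
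\cqfd

We call a family $M$ of very free curves on $U$ {\it admissible} if $H^0(\PP^1,\phi^*G)=0$ for general $\phi\in M$.

\begin{lemm}\label{lemadm} 1) There is a good admissible family $M_0$ whose members cover $U$.

2) The classes of admissible families generate $H_2(U,\ZZ)$.
\end{lemm}

{\bf Proof.} 1) Choose families $M_1,\ldots,M_r$ whose members cover $U$ and whose classes generate $H_2(U,\ZZ)$. Let $M_0$ be the family given by Lemma \ref{lemgood} with $N=n^2$.

Let $G'\subset G$ be a subsheaf of rank $k>0$. Lemma \ref{lemlift} gives a nonzero map $f^*\det G'\to\bigwedge^kT_Y\cong\Omega_Y^{n-k}$. Identify line bundles on $Y$ and on $X$ through their common big open set. By Lemma \ref{lempsef}, $-f^*c_1(G')$ is pseudoeffective and nonzero in $H^2(X,\QQ)$. It therefore has nonnegative degree on the members of any family of complete curves sweeping out a dense subset of $Y$. Taking hyperplane sections of the surfaces lying over the members of $M_i$, we get $c_1(G')\cdot[M_i]\leq0$ for $1\leq i\leq r$. These integers are not all zero, since $c_1(G')\neq0$ in $H^2(U,\QQ)$. Thus
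\begin{equation}\label{eqneg}
c_1(G')\cdot[M_0]\leq-n^2.
\end{equation}

We now use the argument of Grauert and M\"ulich (cf. \cite[II.2]{OSS}). Write $\phi^*G=\bigoplus\OO(b_i)$ with $b_1\geq b_2\geq\dots$, for $\phi$ in a dense open set $M'\subset M_0$, and suppose that $b_1\geq0$. Let $k$ be the first index with $b_k-b_{k+1}\geq2$, or the rank of $G$ if there is none. Let $ev:\PP^1\times M'\to U$ be the evaluation map. The first $k$ summands define a subbundle $\mathcal{E}\subset ev^*G$, and differentiating along the fibers of $ev$ gives a linear map
$$T_{ev}\to\mathcal{H}om(\mathcal{E},ev^*G/\mathcal{E}).$$
On $\PP^1\times\{\phi\}$, the target is a sum of line bundles of degree $\leq-2$. The source is an extension of $T_{\PP^1}$ by the kernel of $H^0(\phi^*T_U)\otimes\OO\to\phi^*T_U$, which is a sum of copies of $\OO(-1)$. So this map is zero.

Since $M_0$ is good, the general fiber of $ev$ is irreducible. Hence $\mathcal{E}$ is generically the pull-back of a saturated subsheaf $G'\subset G$. A general $\phi$ lies in the big open set where $G'$ is a subbundle, so
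$$c_1(G')\cdot[M_0]=b_1+\dots+b_k\geq-k(k-1)/2.$$
This contradicts (\ref{eqneg}). So $b_1<0$ and $M_0$ is admissible.

2) To a general member of $M_i$, attach $e$ general members of $M_0$ at distinct points. A section of $G$ on this comb vanishes on the teeth, hence at $e$ points of the handle, hence everywhere if $e$ is large. By (b) and semicontinuity, $[M_i]+e[M_0]$ is the class of an admissible family.
\cqfd

{\bf Proof of Theorem \ref{theomain}.} 1) Let $R\subset H_2(Y,\ZZ)$ be the subgroup generated by rational curves. Let $M$ be an admissible family and $d=-K_U\cdot[M]$. For general $\phi\in M$, the curve $\phi$ is transverse to $\mathcal{D}$ and the surface $S_\phi=\PP^1\times_UY$ is smooth. Since $K_Y$ is trivial, $K_{S_\phi}$ is the pull-back of $\OO(d-2)$.

A vector $\xi\in T_{M,\phi}=H^0(\phi^*T_U)$ which lies in $N_\phi$ is tangent to $\mathcal{D}$ at the points of $\phi^{-1}(\mathcal{D})$ and is annihilated by $dj$. It is thus a section of $\phi^*G$, and so it is zero. Hence
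$${\rm codim}\,N_\phi=\dim M=d+n-1\geq d+2,$$
and Proposition \ref{propNL} shows that
\begin{equation}\label{eqsurf}
{\rm Im}\,\bigl(H_2(S_\phi,\ZZ)\to H_2(Y,\ZZ)\bigr)\subset R.
\end{equation}
By transport, this holds for all $\phi$ in the open set $M^0\subset M$ where $S_\phi$ is smooth.

We claim that $R=H_2(Y,\ZZ)$. As this group is finitely generated, it suffices to show that for any prime $l$, a class
$$\alpha\in H^2(Y,\ZZ/l)={\rm Hom}(H_2(Y,\ZZ),\ZZ/l)$$
which vanishes on $R$ is zero. Since $S_\phi$ is simply connected, (\ref{eqsurf}) says that $\alpha$ pulls back to $0$ on $S_\phi$.

We first use the family $M_0$. Its members are very free and cover $U$, so they have positive degree on every prime divisor of $U$. The image of the smooth map $ev:\PP^1\times M_0^0\to U$ is therefore a big open set. To prove that $\alpha$ comes from $U$, we may replace $U$ by this image. Every fiber of $f$ then lies in some $S_\phi$, so $\alpha$ maps to $0$ in $H^0(U,R^2f_*\ZZ/l)$. By the Leray spectral sequence, it defines a torsor $\mathcal{P}$ under $\mathcal{R}=R^1f_*\ZZ/l$, and $\phi^*\mathcal{P}$ is trivial for every $\phi\in M_0^0$.

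In the exact sequence
$$H^1(S_\phi,\ZZ/l)\to H^0(\PP^1,\phi^*\mathcal{R})\to H^2(\PP^1,\ZZ/l)\to H^2(S_\phi,\ZZ/l),$$
the first group is zero, and the last map is injective because the fiber class is primitive. So each $\phi^*\mathcal{P}$ has exactly one section. By proper base change, these sections form a section of $ev^*\mathcal{P}$. Composing it with local sections of $ev$ gives local sections of $\mathcal{P}$ near every point of $U$. Any two of them agree on a dense open set, because the general fiber of $ev$ is connected.

Now a local section of $\mathcal{R}$ which vanishes on a dense open set is zero. Indeed, $\mathcal{R}$ is locally constant outside $\mathcal{D}$, and $H^1(\cdot,\ZZ/l)$ of a nonmultiple Kodaira fiber injects into that of a nearby smooth fiber. Our local sections therefore glue, and $\mathcal{P}$ is trivial. It follows that $\alpha=f^*\alpha_0$ for some $\alpha_0\in H^2(U,\ZZ/l)$.

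For any admissible family $M$, the map $H_2(S_\phi,\ZZ)\to H_2(\PP^1,\ZZ)$ is surjective, again because the fiber class is primitive. So (\ref{eqsurf}) gives $\alpha_0([M])=0$. By Lemma \ref{lemadm}, 2), and since $U$ is simply connected, $\alpha_0=0$. This proves the claim.

It remains to pass from $Y$ to $X$. Let $W\to Y$ be a sequence of blow-ups with smooth centers, lying outside the common big open set $X^0$, such that $W\dashrightarrow X$ is a morphism. At each blow-up, rational curves lift with degree one, and the kernel of the map on $H_2$ is generated by lines in the exceptional fibers. So $H_2(W,\ZZ)$ is generated by rational curves. The map $H_2(W,\ZZ)\to H_2(X,\ZZ)$ is onto, since $W$ contains $X^0$ and $H_2(X^0,\ZZ)=H_2(X,\ZZ)$. This proves 1).

2) By 1) and the K\"unneth formula, the second homology of a product $X'$ of elliptic Calabi-Yau manifolds is generated by curves. A smooth projective birational model of $X$ maps onto $X'$ with rationally connected general fiber. We conclude by Theorem \ref{theoHW}, 2) and the birational invariance of $Z^{2n-2}$.
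\cqfd

\begin{rema}{\rm A genus one fibration and a trivial canonical bundle do not by themselves imply $Z^{2n-2}(X)=0$. The minimal curve class of a very general principally polarized abelian fourfold $A$ is not algebraic \cite{EGFS}, and it remains so on the product of $A$ with an elliptic curve. See also \cite{BO} for elliptic threefolds with $2K_X=0$ and $Z^4(X)\neq0$. Our argument gives no information on Calabi-Yau manifolds without a genus one fibration.}
\end{rema}

\begin{thebibliography}{99}
\bibitem{ambro} F. Ambro. The moduli b-divisor of an lc-trivial fibration, Compos. Math. 141 (2005).
\bibitem{BO} O. Benoist, J. C. Ottem. Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero, Comment. Math. Helv. 95 (2020).
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan. Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
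\bibitem{CP} F. Campana, M. P\u{a}un. Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES 129 (2019).
\bibitem{CT} J.-C. Chen, H.-H. Tseng. Rational curves on Campana orbifolds, arXiv:2611.15191.
\bibitem{CD} D. Cox, R. Donagi. On the failure of variational Torelli for regular elliptic surfaces with a section, Math. Ann. 273 (1986).
\bibitem{DCS} G. Di Cerbo, R. Svaldi. Birational boundedness of low-dimensional elliptic Calabi-Yau varieties with a section, Compos. Math. 157 (2021).
\bibitem{DFM} S. Diverio, C. Fontanari, D. Martinelli. Rational curves on fibered Calabi-Yau manifolds, arXiv:1607.01561.
\bibitem{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder. Matroids and the integral Hodge conjecture for abelian varieties, preprint 2025.
\bibitem{forstneric} F. Forstneri\v{c}. {\it Stein manifolds and holomorphic mappings}, second edition, Springer (2017).
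\bibitem{FM} R. Friedman, J. Morgan. {\it Smooth four-manifolds and complex surfaces}, Springer (1994).
\bibitem{gournay} A. Gournay. A Runge approximation theorem for pseudo-holomorphic maps, Geom. Funct. Anal. 22 (2012).
\bibitem{GHS} T. Graber, J. Harris, J. Starr. Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).
\bibitem{greer} F. Greer. Modular forms from Noether-Lefschetz theory, arXiv:1801.00375.
\bibitem{HW} W. Hu, P. Wu. The integral Hodge conjecture for one-cycles on rationally connected varieties, arXiv:2612.11775.
\bibitem{HW2} W. Hu, P. Wu. One-cycles on rationally connected varieties, arXiv:2612.01264.
\bibitem{JLR} E. Jovinelly, B. Lehmann, E. Riedl. Finding large families of rational curves through Bend-and-Break, arXiv:2608.27696.
\bibitem{trento} J. Koll\'ar. Trento examples, in {\it Classification of irregular varieties}, Lecture Notes in Math. 1515, Springer.
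\bibitem{kollarbook} J. Koll\'ar. {\it Rational curves on algebraic varieties}, Springer (1996).
\bibitem{KL} J. Koll\'ar, M. Larsen. Quotients of Calabi-Yau varieties, in {\it Algebra, arithmetic, and geometry II}, Progr. Math. 270 (2009).
\bibitem{MO} G. Mongardi, J. C. Ottem. Curve classes on irreducible holomorphic symplectic varieties, Commun. Contemp. Math. 22 (2020).
\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler. {\it Vector bundles on complex projective spaces}, Birkh\"auser (1980).
\bibitem{park} J.-Y. Park. Analytically dense Mordell-Weil rank jumps on elliptic surfaces via transverse realization, arXiv:2601.15543.
\bibitem{SB} N. Shepherd-Barron. Generic Torelli and local Schottky theorems for Jacobian elliptic surfaces, Compos. Math. 159 (2023).
\bibitem{TX} Z. Tian, Z. Xu. Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties, arXiv:2612.03876.
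\bibitem{tianzong} Z. Tian, H. R. Zong. One-cycles on rationally connected varieties, Compos. Math. 150 (2014).
\bibitem{totaro} B. Totaro. The integral Hodge conjecture for 3-folds of Kodaira dimension zero, J. Inst. Math. Jussieu 20 (2021).
\bibitem{open} {\it Very free curves on smooth open varieties}, preprint, arXiv:2612.40710.
\bibitem{voisinbook} C. Voisin. {\it Hodge theory and complex algebraic geometry II}, Cambridge University Press (2003).
\bibitem{voisinuniruled} C. Voisin. On integral Hodge classes on uniruled or Calabi-Yau threefolds, Adv. Stud. Pure Math. 45 (2006).
\bibitem{voisinremarks} C. Voisin. Remarks on curve classes on rationally connected varieties, arXiv:1201.1072.
\bibitem{xu} Z. Xu. Free rational curves on singular Fano varieties, arXiv:2611.30137.
\end{thebibliography}
\end{document}
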